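\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\lk}{lk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\rH}{\widetilde{H}}

\title[Field Dependence of Betti Numbers of Random Flag Complexes]
{Sharp Thresholds for the Field Dependence of Betti Numbers of Random Flag Complexes}
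\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2020, Booms-Peot, Erman and Yang asked for the probability that the Betti numbers of the Stanley--Reisner ring of the random flag complex $\Delta(n,p)$ depend on the field. They showed that it tends to one when $n^{-1/6}\ll p\le 1-\varepsilon$. We answer their question by locating two sharp thresholds. Let $c_*=2.7538\ldots$ be the Linial--Peled constant. If $np^2\le c_*-\varepsilon$ or $n(1-p)\le1-\varepsilon$, then with high probability the Betti numbers are the same over all fields. If $np^2\ge c_*+\varepsilon$ and $n(1-p)\ge1+\varepsilon$, then for every prime $\ell$, with high probability they differ in characteristics $\ell$ and $0$.
\end{abstract}
\maketitle

\section{Introduction}

The random flag complex $\Delta(n,p)$ is the simplicial complex whose faces are the cliques of the Erd\H{o}s--R\'enyi graph $G(n,p)$. Its Stanley--Reisner ideal is the edge ideal of the complementary graph, so it is also the standard model of a random quadratic squarefree monomial ideal. In this article, we determine for which $p$ the Betti numbers of this ideal depend on the coefficient field.

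Let $\Delta$ be a simplicial complex, and let $\beta_{i,j}^{\kk}(\Delta)$ denote the graded Betti numbers of its Stanley--Reisner ring over a field $\kk$. Following \cite{BEY}, we say that the Betti table of $\Delta$ \emph{has $\ell$-torsion}, for a prime $\ell$, if $\beta_{i,j}^{\F_\ell}(\Delta)\ne\beta_{i,j}^{\Q}(\Delta)$ for some $i,j$. By Hochster's formula, this is a statement about torsion in the homology of the induced subcomplexes of $\Delta$. Small flag complexes have no such torsion. Katzman \cite{Katzman} showed that eleven vertices are needed, and Javadekar \cite{Javadekar} recently proved that the first seven Betti numbers of a flag complex never depend on the field.

Booms-Peot, Erman and Yang \cite[Question~1.2]{BEY} asked for the limiting probability that the Betti table of $\Delta(n,p)$ depends on the field. They proved that, for each prime $\ell$, it has $\ell$-torsion with high probability when $n^{-1/6}\ll p\le1-\varepsilon$. For $\ell=2$, they reached $p\gg n^{-11/30}$, the threshold found by Costa, Farber and Horak \cite{CFH} for a flag projective plane to appear. In both results, the torsion comes from a fixed complex that occurs as an induced subcomplex. In the other direction, the collapsibility theorems of Malen \cite{Malen} and Newman \cite{Newman} exclude torsion when $np^2$ is sufficiently small.

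To state our answer, put
\[
g(\lambda)=\lambda-3+(3+2\lambda)e^{-\lambda},\qquad c_*=\frac{\lambda_*}{(1-e^{-\lambda_*})^2}=2.7538\ldots,
\]
where $\lambda_*=2.149\ldots$ is the unique positive zero of $g$.

\begin{theorem}[see Theorem~\ref{thm:main}]\label{thm:intro}
Fix $\varepsilon>0$, and let $\Delta\sim\Delta(n,p)$.
\begin{enumerate}
\item[{\rm (a)}] If $np^2\le c_*-\varepsilon$ or $n(1-p)\le1-\varepsilon$, then with high probability the Betti table of $\Delta$ is the same over all fields.
\item[{\rm (b)}] If $np^2\ge c_*+\varepsilon$ and $n(1-p)\ge1+\varepsilon$, then for every fixed prime $\ell$, with high probability the Betti table of $\Delta$ has $\ell$-torsion.
\end{enumerate}
\end{theorem}

Thus, both thresholds are sharp, and neither depends on the prime. We make no claim about the critical windows $np^2\to c_*$ and $n(1-p)\to1$. Passing to complements gives the following.

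\begin{corollary}[see Corollary~\ref{cor:edge}]
With high probability, the Betti numbers of the edge ideal of $G(n,\lambda/n)$ are field independent if $\lambda<1$, and field dependent if $\lambda>1$.
\end{corollary}

The constant $c_*$ was identified by Linial and Peled \cite{LP} as the threshold for real second homology in the Linial--Meshulam model. Kanazawa \cite{Kanazawa} showed that it also governs the leading term of the real Betti numbers of $\Delta(n,p)$ when $np^2$ converges. Those proofs are spectral and are confined to characteristic zero. Here we need exact information, over all fields at once, about all $2^n$ induced subcomplexes.

Our starting point is the method of \cite{Javadekar}. In a smallest flag complex with torsion, the Mayer--Vietoris sequence forces homology in every vertex link, and the theorem of Terai and Hibi \cite{TeraiHibi} converts this into a bound on degrees. This excludes torsion from sparse graphs and from complements of subcritical graphs. To prove (a), we show that for $np^2<c_*$ every $2$-cycle, over every field, is a sum of cycles lying in sparse subgraphs. For (b), we use links to create torsion. When $np^2>c_*$, we find an induced $4$-cycle and a path through the links of its vertices that winds $\ell$ times around it and bounds modulo $\ell$ in the rest of the complex.

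The article has four further sections. Section~\ref{sec:red} reduces the problem to torsion and contains the deterministic arguments. Section~\ref{sec:cycles} bounds the number and the size of $2$-cycles. Section~\ref{sec:torsion} decides when torsion occurs, and Section~\ref{sec:main} completes the proof.

\section{Reduction to torsion in induced subcomplexes}\label{sec:red}

We first translate field dependence into topology. We then give two conditions that rule out torsion, and one that produces it.

\begin{notation}
For a graph $G$, we write $\Cl(G)$ for its clique complex, $\Ind(G)$ for the clique complex of its complement, and $G[U]$ for the subgraph induced on $U$. Homology is integral unless coefficients are shown. A complex is \emph{torsion-free} if all its homology groups are. It is \emph{torsion-minimal} if it is not torsion-free but all its proper induced subcomplexes are. We write \emph{whp} for ``with probability tending to one as $n\to\infty$''.
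\end{notation}

\begin{remark}[see {\cite{Hochster}}, {\cite[Section~2]{Javadekar}}]\label{rem:hochster}
Hochster's formula states that
\[
\beta^{\kk}_{i,j}(\Delta)=\sum_{|U|=j}\dim_\kk\rH_{j-i-1}(\Delta|_U;\kk).
\]
By the universal coefficient theorem, the Betti table of $\Delta$ therefore has $\ell$-torsion if and only if the homology of some induced subcomplex has an element of order $\ell$. Also, $H_{j-1}(X)$ has no element of order $\ell$ if and only if every $j$-cycle of $X$ over $\F_\ell$ lifts to an integral cycle.
\end{remark}

\begin{remark}\label{rem:known}
We use the following known results.
\begin{enumerate}
\item[{\rm (a)}] A flag complex with $\rH_d\ne0$ has at least $2d+2$ vertices. If it has exactly $2d+2$, then it is the join of $d+1$ copies of $S^0$ (see \cite[Lemma~2.1]{TeraiHibi}, \cite[Lemma~3.8]{Javadekar}).
\item[{\rm (b)}] The independence complex of a cycle is homotopy equivalent to a wedge of spheres \cite{Kozlov}. Taking joins, the same holds for a disjoint union of cycles.
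\item[{\rm (c)}] If $J'$ is obtained from a graph $J$ by replacing an edge with a path of length four, then $\Ind(J')$ is homotopy equivalent to the suspension of $\Ind(J)$ \cite{Csorba}.
\end{enumerate}
\end{remark}

The next lemma applies the minimal counterexample argument of \cite{Javadekar}. Part (a) can also be deduced from a collapsibility result of Newman \cite[Section~4]{Newman}, where the same constant appears.

\begin{lemma}\label{lem:sparse}
Let $H$ be a graph.
\begin{enumerate}
\item[{\rm (a)}] If every nonempty vertex set $U$ spans fewer than $\frac{25}{12}|U|$ edges, then $\Cl(H)$ is torsion-free.
\item[{\rm (b)}] If every component of $H$ contains at most one cycle, then $\Ind(H)$ is torsion-free.
\end{enumerate}
\end{lemma}

\begin{proof}
Both hypotheses pass to induced subgraphs. So, suppose that the complex $X$ in question is torsion-minimal, with torsion in degree $d\ge1$. For each vertex $v$, we have the exact sequence
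\begin{equation}\label{eq:MV}
\rH_d(\lk v)\to\rH_d(X\setminus v)\to\rH_d(X)\to\rH_{d-1}(\lk v).
\end{equation}
Since $X$ is flag, $\lk v$ and $X\setminus v$ are proper induced subcomplexes, and hence are torsion-free.

(a) By \eqref{eq:MV}, we have $\rH_d(\lk v)\ne0$ for all $v$. The average degree is less than $25/6$. So Remark~\ref{rem:known}(a) shows that $d=1$, that all degrees are at least four, and that the link of a vertex of degree four is a $4$-cycle.

Give each vertex a charge equal to its degree, and let each vertex of degree at least five send $1/6$ to every neighbour. Such a vertex keeps at least $25/6$. Hence some vertex $v$ of degree four receives nothing, and its link $x_1x_2x_3x_4$ consists of vertices of degree four. The link of $x_1$ is a $4$-cycle $vx_2yx_4$ with $y$ not adjacent to $v$. The link of $x_2$ is then $vx_1yx_3$. Thus $v,x_1,\dots,x_4,y$ span an octahedral sphere that meets the rest of $X$ only in $y$. Deleting $v,x_1,\dots,x_4$ does not change $\rH_1$, which contradicts minimality.

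(b) If $H$ has an isolated vertex, then $X$ is a cone. If $H$ has a leaf with neighbour $v$, then $X\setminus v$ is a cone, and \eqref{eq:MV} embeds $\rH_d(X)$ in a torsion-free group. Both are impossible. Hence $H$ is a disjoint union of cycles, contradicting Remark~\ref{rem:known}(b).
\end{proof}

\begin{lemma}\label{lem:wind}
Let $\ell$ be a prime, and let $\Theta=v_0v_1v_2v_3$ be an induced $4$-cycle of a graph $H$, with indices read modulo $4$. Let $R$ be a cycle of $H-\Theta$, divided into consecutive paths $Q_0,\dots,Q_{4\ell-1}$ of positive length. Assume the following.
\begin{enumerate}
\item[{\rm (a)}] The neighbours of $v_i$ outside $\Theta$ are exactly the vertices of the paths $Q_j$ with $j\equiv i\pmod 4$.
\item[{\rm (b)}] No edge joins $Q_j$ to $Q_{j'}$ when $j\ne j'$ and $j\equiv j'\pmod4$.
\item[{\rm (c)}] The cycle $R$ is a boundary over $\F_\ell$ in $Y=\Cl(H-\Theta)$.
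\end{enumerate}
Then $H_1(\Cl(H))$ has an element of order $\ell$.
\end{lemma}

\begin{proof}
Let $x_j$ be the common end of $Q_j$ and $Q_{j+1}$, where $Q_{4\ell}=Q_0$. In $\Cl(H)$, the path $Q_j$ is homotopic to $x_{j-1}v_jx_j$, and $v_jx_jv_{j+1}$ is homotopic to $v_jv_{j+1}$. Hence $[R]=\ell[\Theta]$. By (c), we also have $[R]=\ell[R']$ for an integral cycle $R'$ of $Y$. So $\ell([\Theta]-[R'])=0$.

Define a $1$-cochain $\varphi$ over $\F_\ell$ by $\varphi(v_j,y)=\lfloor j/4\rfloor$ for $y\in Q_j$, by $\varphi(v_3,v_0)=-1$, and by zero on all other edges. By (a) and (b), a triangle meeting $\Theta$ is either $v_jyy'$ with $y,y'\in Q_j$, or $v_jv_{j+1}x_j$. In both cases $\varphi$ vanishes on its boundary. So $\varphi$ is a cocycle, and $\varphi(\Theta-R')=-1$ shows that $[\Theta]-[R']\ne0$.
\end{proof}

\section{Cycles in random flag complexes}\label{sec:cycles}

In this section, $G\sim G(n,p)$ with $np^2\to c\in(0,\infty)$, and $m=n^2p/2$. Thus $G$ has about $m=\Theta(n^{3/2})$ edges. We describe the local structure of $G$, bound the dimension of the space $Z_2(G;\kk)$ of $2$-cycles of $\Cl(G)$, and show that a minimal $2$-cycle is either very small or very large.

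\begin{notation}
A \emph{wing} of a pair of vertices $uv$ is a path $uwv$, and $w$ is its \emph{apex}. We write $\mu(u,v)$ for the number of wings. Whp, all degrees in $G$ are at most $2np$ and all $\mu(u,v)$ are $O(\log n/\log\log n)$.

We sometimes \emph{pin} each pair of vertices independently with probability $\xi$. Unless stated otherwise, $\xi=0$. Every edge is \emph{$0$-stable away from} any triangle. An edge is \emph{$t$-stable away from} a triangle $\tau$ if it is pinned, or if it lies in a triangle $\tau'\ne\tau$ whose other two edges are $(t-1)$-stable away from $\tau'$. It is \emph{$t$-stable} if this holds with no triangle $\tau$ excluded. Adding edges preserves stability. Put
\[
q_0=1,\qquad q_{t+1}=1-(1-\xi)e^{-cq_t^2}.
\]
\end{notation}

\begin{remark}\label{rem:const}
Let $h(j)=j-3$ for $j\ge2$, and $h(0)=h(1)=0$. Then $g(\lambda)$ is the mean of $h$ under the Poisson law with mean $\lambda$. The series $e^\lambda g(\lambda)/\lambda^2=\sum_{j\ge2}(j-3)\lambda^{j-2}/j!$ is increasing, so $g$ is negative on $(0,\lambda_*)$ and positive beyond $\lambda_*$.

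For $\xi=0$, the sequence $q_t$ decreases to the largest root $q$ of $q=1-e^{-cq^2}$. Put $\lambda(c)=cq^2$. Since $\lambda/(1-e^{-\lambda})^2$ increases on $[\lambda_*,\infty)$, we have $g(\lambda(c))\le0$ for $c<c_*$. For $c>c_*$, we have $g(\lambda(c))>0$ and $q>1-e^{-\lambda_*}>0.88$.
\end{remark}

The following description of local neighbourhoods is standard (compare \cite{Kanazawa}).

\begin{lemma}\label{lem:local}
Fix $t$, and condition $G$ to induce a fixed graph $K$ on a fixed set of vertices. Starting from the edges of $K$, reveal for each edge its wings with a new apex, and repeat with the new edges for $t$ generations. Whp the vertices reached span only $K$ and the revealed edges. The explorations from the edges of $K$ converge in law to independent branching processes in which each edge has $\mathrm{Poisson}(c)$ wings.

In particular, if $K$ is triangle-free, then its edges are $t$-stable with probability $q_t+o(1)$, asymptotically independently.
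\end{lemma}

\begin{proof}
Suppose that a bounded set of vertices has been reached. Given what has been revealed, each remaining vertex is, independently, an apex for the next edge with probability $(c+o(1))/n$. So the number of new apexes is asymptotically Poisson. Each has a further neighbour among the vertices reached with probability $O(p)$. The lemma follows by induction, since the first $t$ generations of the limiting processes are almost surely finite.
\end{proof}

In characteristic zero, the next bound follows from \cite{Kanazawa}. For a general field, we adapt the pinning method used for sparse random matrices in \cite{CEGHR}, together with the scheme of \cite{ASS} of comparing systems of consecutive sizes. Write $g_+=\max(g,0)$.

\begin{proposition}\label{prop:rank}
For every field $\kk$, we have $\E\dim Z_2(G;\kk)\le\bigl(\tfrac13g_+(\lambda(c))+o(1)\bigr)m$.
\end{proposition}

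\begin{proof}
Fix $t$ and a small $\theta>0$. Choose $(c',\xi)$ uniformly from the box $[c+\theta,c+2\theta]\times[0,\theta]$. In this proof, $G$ has edge probability $p=p_n=\sqrt{c'/n}$ and pinning probability $\xi$. Let $Z$ be the space of $2$-chains whose boundary is supported on pinned edges, and put $b_n=\E\dim Z$. Adding edges or pins enlarges $Z$, so it suffices to bound $b_n$.

Call an edge \emph{frozen} if, as a $1$-chain, it lies in the span of the pinned edges and the boundaries of triangles. For a pair $uv$, let $\kappa(uv)$ be the number of its wings with both edges frozen in $G-uv$. A wing edge of $uv$ is \emph{critical} if, in $G-uv$, it is frozen after all the other wing edges of $uv$ are pinned, but is not frozen after they are all deleted. Call $uv$ \emph{regular} if it has no critical wing edge. For a regular pair, pinning or deleting some wing edges does not affect which of the others are frozen.

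\textit{Step 1: A given pair is whp regular.}
Fix $K$ and $\zeta>0$, and for the moment fix $(c',\xi)$. Let $\phi_n(c',\xi)$ be the probability that a given edge $f$, conditioned to be present, is frozen. Let $X_f$ count the non-adjacent pairs with at most $K$ wings for which $f$ is critical. Except with exponentially small probability, $X_f\le4np$.

To each pair counted by $X_f$, attach the set of its wing edges other than $f$. These sets have size less than $2K$, and whp each edge $f'$ lies in $O(\log n)$ of them. Indeed, if $f=uw$ and the pair is $uv$, then either $v\in f'$, or $f'=uw'$ and $v$ is a common neighbour of $w$ and $w'$. So if $X_f\ge n^{1/4}$, then $n^{1/5}$ of the sets are pairwise disjoint. In that case, pinning each edge with additional probability $\zeta$ whp leaves $f$ frozen, whereas deleting each other edge with probability $\zeta$ whp leaves it unfrozen. Therefore
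\[
\PP(X_f\ge n^{1/4})\le D_n+o(1),\qquad D_n=\phi_n\bigl(c',\xi+\zeta(1-\xi)\bigr)-\phi_n\bigl((1-\zeta)^2c',\xi\bigr).
\]
Summing $X_f$ over all edges gives
\[
\PP(uv\text{ is not regular})\le 4c'D_n+\PP(\mu(u,v)>K)+o(1).
\]
The two substitutions in $D_n$ move the uniform measure on the box by $O_\theta(\zeta)$ in total variation. So the average of $D_n$ is $O_\theta(\zeta)$. Now let $n\to\infty$, then $\zeta\to0$ and $K\to\infty$.

\textit{Step 2: We have $\E h(\kappa(uv))\le g_+(\lambda')+o(1)$, where $\lambda'$ is the maximum of $c'q_t(c',\xi)^2$ on the box.}
Let $Y$ be the number of vertices $w$ such that $uw$ and $wv$ are both frozen in $G-uv+uw+wv$. A frozen edge $f$ whose exploration is a tree for $t$ generations is $t$-stable. To see this, take a chain whose boundary is $f$ modulo pinned edges. Every other unpinned edge of a triangle in its support lies in a second such triangle. Applying Lemma~\ref{lem:local} to one and to two wings of $uv$, Chebyshev's inequality shows that whp $Y\le(q_t^2+o(1))n$.

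Write $P_j=\PP(\kappa(uv)=j)$. If $uv$ is regular and $\kappa(uv)=j+1$, then deleting any one of its $j+1$ frozen wings gives a graph with $\kappa(uv)=j$, in which the apex of that wing is counted by $Y$. By Step 1,
\[
(j+1)P_{j+1}\le\E\Bigl[\frac{p^2}{(1-p)^2}\,Y\,\mathbf 1_{\kappa(uv)=j}\Bigr]+o(1)\le\lambda'P_j+o(1).
\]
Hence every subsequential limit law of $\kappa(uv)$ has a nonincreasing density with respect to $\mathrm{Poisson}(\lambda')$. It is therefore a mixture of this Poisson law conditioned on intervals $[0,J]$, with $0\le J\le\infty$. The conditional mean of $h$ is zero for $J\le1$ and is nondecreasing for $J\ge2$. So it is at most $g_+(\lambda')$. As $\kappa(uv)\le\mu(u,v)$ has bounded second moment, Step 2 follows.

\textit{Step 3: Comparison of $b_n$ and $b_{n-1}$.}
Call a triangle \emph{live} if it occurs in some element of $Z$. For an edge $f$, let $s_f$ be the number of live triangles containing it. Put $\iota_f=1$ if $f$ is unpinned and $s_f>0$, and $\iota_f=0$ otherwise. Let $r_f$ and $r_v$ be the decrease in $\dim Z$ on deleting an edge $f$ or a vertex $v$.

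The live triangles at $v$ form a graph $L_v$ in $\lk v$, whose vertices correspond to edges of $G$ at $v$. An element of $Z$ restricts to a $1$-chain of $L_v$ with zero boundary at the unpinned vertices. Thus $r_v$ is at most the number of edges of $L_v$, minus the number of its unpinned vertices, plus the number of its components with no pinned vertex. Each such component contains a cycle. The expected number of cycles of length at most $K$ in $\lk v$ is $O_K(1)$, so the expected number of these components is at most $np/K+O_K(1)$ for every $K$. Summing over $v$, we get
\[
\E\sum_vr_v\le\E\sum_f(s_f-2\iota_f)+o(n^{3/2}).
\]

Now pass from $(n-1,p_{n-1})$ to $(n,p_{n-1})$, and then to $(n,p_n)$. The first move raises the expected dimension by $\frac1n\E\sum_vr_v$. For the second, we use Russo's formula $p\frac{\partial}{\partial p}\E\dim Z=\E\sum_fr_f$ and $\log(p_{n-1}/p_n)\sim1/(2n)$. The laws $G(n,p)$ with $p_n\le p\le p_{n-1}$ have relative entropy $O(p_n)$, so they differ by $o(1)$ in total variation. Also, $r_f\le s_f\le\mu(f)$. Hence all expectations may be taken at $p_n$, and
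\[
b_n-b_{n-1}\le\frac1n\,\E\sum_f\Bigl(s_f-2\iota_f-\frac{r_f}2\Bigr)+o(\sqrt n).
\]

Let $f=uv$ be regular and unpinned, with apexes $w_i$. Coefficients $a_i$ on the triangles $uw_iv$ extend to an element of $Z$ if and only if $\sum a_i=0$ and $\sum a_i(uw_i+w_iv)$ is a boundary modulo pinned edges in $G-uv$. By regularity, the second condition says exactly that $a_i=0$ unless both edges of the $i$-th wing are frozen. So $(s_f,\iota_f,r_f)=(\kappa,1,\kappa-1)$ if $\kappa=\kappa(f)\ge2$, and all three vanish otherwise. The summand is therefore $h(\kappa)/2$. By Step 1, the other edges contribute an error of $(O(\theta)+o(1))n^{3/2}$ to the expected sum. Step 2 now gives
\[
b_n-b_{n-1}\le\tfrac14\sqrt{cn}\,\bigl(g_+(\lambda')+O(\theta)+o(1)\bigr).
\]
Summing over $n$, we obtain $b_n\le\frac13(g_+(\lambda')+O(\theta)+o(1))m$. Finally, let $\theta\to0$ and then $t\to\infty$, so that $\lambda'\to\lambda(c)$.
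\end{proof}

A \emph{core} is a graph in which every edge lies in at least two triangles, and any two edges are joined by a sequence of triangles with consecutive ones sharing an edge. The edges of a nonzero $2$-cycle with minimal support form a core. The Linial--Meshulam analogue of the next lemma is due to Aronshtam, Linial, {\L}uczak and Meshulam \cite{ALLM}. Newman \cite[Section~2]{Newman} points to the counting of cores as the main difficulty for flag complexes.

\begin{lemma}\label{lem:core}
There is $\delta=\delta(c)>0$ such that whp $G$ contains no core with between $3\log_2n$ and $\delta m$ edges.
\end{lemma}

\begin{proof}
Put $M=(4\exp(3c+2))^{14}$. For a suitable constant $C$, call a graph on $[n]$ \emph{tame} if its degrees are at most $2np$ and
\begin{equation}\label{eq:tame}
\sum_{w\in N(x)\setminus\{u\}}M^{2\mu(u,w)}\le Cnp\qquad\text{for all adjacent }u,x.
\end{equation}
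Subgraphs of tame graphs are tame, and whp $G$ is tame. Indeed, condition on $N(u)$ and $N(x)$. For $w\in N(x)$ not adjacent to $u$, the numbers $\mu(u,w)-1$ are independent binomial variables with bounded mean. Whp all terms in \eqref{eq:tame} are at most $n^{1/10}$, and only $O(\log n)$ of them have $w$ adjacent to $u$. Hoeffding's inequality, applied to the other terms truncated at $n^{1/10}$, and a union bound give the claim.

We choose a small $\eta>0$ and then a much smaller $\delta>0$. Let $H$ be a tame core with $k\le\delta m$ edges. From now on, degrees and $\mu$ refer to $H$. Let $A$ be the set of vertices of degree at least $\eta np$. Then $a=|A|\le2k/(\eta np)\le\delta n/\eta$.

\textit{Encoding.} Given $A$ and one edge of $H$, we rebuild $H$ by asking questions, each at most once and with ties broken by a fixed rule. Let $H'$ be the graph built so far.
\begin{enumerate}
\item[{\rm (i)}] If some pair $uw\notin H'$ has a wing in $H'$ and has not been asked about, ask whether $uw\in H$. If so, add it.
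\item[{\rm (ii)}] Otherwise, take an edge $uv\in H'$ and a vertex $w$ with $uw,vw\notin H'$. Ask whether both $uw$ and $vw$ lie in $H$. If so, add both.
\end{enumerate}
Since $H$ is a core, the process ends with $H'=H$. As (i) has priority, a successful question of type (ii) creates exactly one triangle.

A question of type (i) is \emph{ordinary} if $u,w\notin A$ and $uw$ has exactly one wing in $H'$, whose apex lies in $A$. A question of type (ii) is \emph{ordinary} if $w\notin A$. All other questions are \emph{special}. Ordinary questions of the two types get weights $p$ and $p^2$. Special ones get weights $M^jp$ and $Mp^2$, where $j$ is the number of wings of $uw$ in $H'$.

\textit{The successful questions.} Let $s$ be the number of triangles created by special questions. Give an edge value $3$ if both its ends lie outside $A$, and value $1$ otherwise. Let $\Psi$ be the total value of the edges of $H'$ lying in fewer than two triangles of $H'$. An ordinary success of type (i) raises $\Psi$ by at least $3-2$. One of type (ii) raises it by at least $6-3$, $4-1$ or $2-1$, according as $uv$ has zero, one or two ends in $A$. A special success lowers $\Psi$ by at most $6$ for each triangle created. At the end $\Psi=0$, so there are at most $6s$ ordinary successes. Hence $k-1\le14s$, and the product of the weights of the successful questions is at least $p^{k-1}M^{(k-1)/14}$.

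\textit{The total weight.} At most $2knp$ questions of type (i) and $kn$ questions of type (ii) are asked. So the ordinary questions have total weight at most $3knp^2$. The special questions of type (ii) have total weight at most $kaMp^2\le k/2$, if $\delta$ is small.

Summing \eqref{eq:tame} over $u,x$ gives $\sum_{u\ne w}\mu(u,w)^8=O(n^2)$. By H\"older's inequality,
\[
D:=\sum_{x\ne x'\in A}\mu(x,x')^2=O(a^{3/2}n^{1/2})=O\bigl(an\sqrt{\delta/\eta}\bigr).
\]
The pair in a special question of type (i) has an apex outside $A$, or two apexes in $A$, or an apex and an end in $A$. There are at most $2\eta knp$ pairs of the first kind and at most $D$ of the second. By the Cauchy--Schwarz inequality, the number of the third kind is at most
\[
2np\sum_{x\in A}|N(x)\cap A|\le2np\sqrt{a(2anp+D)}.
\]
For small $\delta$ and large $n$, there are thus at most $3\eta knp$ such pairs in all. By the Cauchy--Schwarz inequality and \eqref{eq:tame}, their total weight is at most $p\sqrt{3\eta knp}\sqrt{2kCnp}\le k/2$, if $\eta$ is small. Altogether, the questions asked have total weight at most $(3c+2)k$.

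\textit{Counting.} Fix $A$ and the first edge. Answer the questions at random, saying yes to one of weight $\omega$ with probability $\omega/(1+\omega)$. By the two estimates above, the output is a given tame core $H$ with these data with probability at least
\[
p^{k-1}M^{(k-1)/14}\exp(-(3c+2)k)\ge M^{-1/14}(4p)^k.
\]
These probabilities sum to at most one. There are at most $n^2$ first edges and $(n+1)^{2k/(\eta np)}\le2^k$ sets $A$. So the expected number of tame cores with $k$ edges in $G$ is $O(n^22^{-k})$. The sum over $k\ge3\log_2n$ tends to zero.
\end{proof}

\section{Torsion in the homology of random flag complexes}\label{sec:torsion}

We now treat the two sides of $np^2=c_*$, keeping the notation of Section~\ref{sec:cycles}, and then turn to $p$ close to one. The thinning step in the first proof follows \cite{LP}. Controlling all primes through the order of the torsion subgroup is an idea from \cite{HKP}.

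\begin{proposition}\label{prop:below}
If $np^2\to c\in(0,c_*)$, then whp every induced subcomplex of $\Cl(G)$ is torsion-free.
\end{proposition}

\begin{proof}
Call a $2$-cycle \emph{large} if its support contains at least $\delta m$ edges, with $\delta$ as in Lemma~\ref{lem:core}. We first show that whp $G$ has no large cycle over any $\F_\ell$.

Choose $\theta>0$ with $c/(1-\theta)^4<c_*$. Generate $G''\supseteq G'\supseteq G$, where $G''\sim G(n,p/(1-\theta)^2)$ and each step deletes edges independently with probability $\theta$. Whp both $G''$ and $G'$ have between $m/2$ and $Cm$ edges, for a constant $C$. Perform the deletions in either step one at a time, in random order. As long as a large cycle over $\kk$ is present, each deletion lowers $\dim Z_2(-;\kk)$ with conditional probability at least $\delta/C$. By Chernoff's bound, there is $\eta>0$, independent of $\kk$, with the following property:
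\begin{quote}
$(\ast)$ If $\dim Z_2(-;\kk)\le\eta m$ before a step, then a large cycle over $\kk$ survives that step with conditional probability at most $\exp(-\eta m)$.
\end{quote}

By Proposition~\ref{prop:rank} and Remark~\ref{rem:const}, we have $\E\dim Z_2(G'';\kk)=o(m)$ for each fixed $\kk$. So whp $G'$ has no large rational cycle. A generic rational cycle has the largest possible support. Hence the supports of all integral cycles of $G'$ together contain fewer than $\delta m$ edges.

Let $T$ be the order of the torsion subgroup of $H_1(\Cl(G'))$. It divides a nonzero minor of the boundary matrix, so $T\le3^{Cm/2}$ by Hadamard's inequality. If $\ell\nmid T$, then every $2$-cycle of $G'$ over $\F_\ell$ lifts to $\Z$, and none is large. There are $O(m)$ other primes, and
\[
\dim Z_2(G';\F_\ell)\le\dim Z_2(G';\Q)+\log T/\log\ell.
\]
Whp the right side is at most $\eta m$ for all $\ell$ above some constant. The finitely many smaller primes satisfy the same bound whp, by Proposition~\ref{prop:rank}. Now $(\ast)$ and a union bound over the prime divisors of $T$ show that whp $G$ has no large cycle over any $\F_\ell$.

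Next, whp every set of $s\le6\log_2n$ vertices spans fewer than $25s/12$ edges, since the sum of $n^s(s^2p)^{25s/12}$ over these $s\geq1$ tends to zero. By Lemma~\ref{lem:sparse}(a), all these sets induce torsion-free complexes.

Let $z$ be a $j$-cycle over $\F_\ell$ in an induced subcomplex $X$, where $j\ge2$. By Remark~\ref{rem:hochster}, it suffices to lift $z$ to an integral cycle of $X$. We may assume that $z$ has minimal support. If $j=2$, then $z$ has at most $6\log_2n$ vertices, by Lemma~\ref{lem:core}. If $j\ge3$, order its simplices so that each meets an earlier one in a face of codimension one. Each new vertex brings at least three edges. So, if $z$ had seven or more vertices, some seven would span at least $15$ edges, which was excluded. In either case, the vertices of $z$ induce a torsion-free subcomplex of $X$, and $z$ lifts there.
\end{proof}

Now let $c>c_*$, and fix $c_0\in(c_*,c)$. Colour each edge of $G$ red with probability $\sqrt{c_0/c}$, and blue otherwise. The red graph $G_0$ has edge probability $p_0$, where $np_0^2\to c_0$. In the next two results, $q_t$ and $q$ are computed with $c_0$.

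\begin{lemma}\label{lem:seven}
Fix a field $\kk$, and condition a fixed $7$-cycle $R$ to be present and red. Let $\pi_{t,n}$ be the probability that all edges of $R$ are $t$-stable in $G_0$ and that $R$ is not a boundary over $\kk$ in $\Cl(G)$. Then $\pi_t:=\limsup_n\pi_{t,n}$ tends to zero as $t\to\infty$.
\end{lemma}

\begin{proof}
Let $F$ be the set of $t$-stable edges of $G_0$, and let $T_F$ be the number of triangles in $F$. Let $\rho$ be the dimension of the span of the cycles of $F$ in $H_1(\Cl(G_0);\kk)$. The boundaries of the triangles in $F$ span a space of dimension at least $T_F-\dim Z_2(G_0;\kk)$. Hence
\[
\rho\le|F|-T_F+\dim Z_2(G_0;\kk).
\]
A triangle lies in $F$ if two of its edges are $t$-stable away from it. So Lemma~\ref{lem:local} and Proposition~\ref{prop:rank} give
\[
\limsup_n\frac{\E\rho}{n^2p_0/2}\le\sigma_t:=q_t-\frac{c_0}3(3q_t^2-2q_t^3)+\frac13g(\lambda(c_0)).
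\]
Substituting $\lambda(c_0)=c_0q^2$ and $q=1-e^{-\lambda(c_0)}$ shows that $\sigma_t\to0$.

A \emph{fan} is a red cycle $u_0u_1\cdots u_6$ together with blue chords $u_0u_2,\dots,u_0u_5$. The expected number of fans is $\Theta(n^7p^{11})=\Theta(m)$. Call a fan \emph{essential} if its cycle lies in $F$ and is not a boundary after its four chords are deleted from $G$. Consider essential fans with pairwise disjoint sets of chords. Deleting the chords of one of them leaves the cycles of all the others boundaries. So their cycles are linearly independent in $H_1(\Cl(G_0);\kk)$, and there are at most $\rho$ of them.

It follows that at most $(K+1)\rho$ essential fans share chords with at most $K$ other fans. By Lemma~\ref{lem:local}, the number of fans sharing a chord with a given fan is bounded in probability. Thus the probability that a given fan is essential is at most $O(K\sigma_t)+\epsilon_K+o(1)$, where $\epsilon_K\to0$ as $K\to\infty$. This probability equals $\pi_{t,n}+o(1)$, because the four chords of $R$ are whp absent. Let $t\to\infty$ and then $K\to\infty$.
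\end{proof}

\begin{proposition}\label{prop:above}
Let $\ell$ be a prime. If $np^2\to c\in(c_*,\infty)$, then whp $H_1(\Cl(G[U]))$ has an element of order $\ell$ for some $U$.
\end{proposition}

\begin{proof}
We construct the configuration of Lemma~\ref{lem:wind}, exposing $G$ in three rounds. Fix a large $K$, and then a large $t$.

\textit{Round 1: The $4$-cycles.}
Set aside $\lfloor n^{2/3}\rfloor$ vertices. Whp they contain $K$ disjoint induced $4$-cycles, whose vertices we call \emph{centres}. Let $V$ be the set of vertices not set aside, and expose the pairs between $V$ and the centres. Let $W\subseteq V$ consist of the vertices adjacent to no centre. For a centre $v$, let $U_v\subseteq V$ consist of those adjacent to $v$ and to no other centre. Whp $|W|\sim n$ and $|U_v|\sim np$.

A \emph{terminal} of an edge of one of the $4$-cycles is a vertex of $V$ adjacent to its two ends and to no other centre. The numbers of terminals of the $4K$ edges are asymptotically independent $\mathrm{Poisson}(c)$ variables. Call a $4$-cycle \emph{usable} if each of its edges has at least $\ell$ terminals, and in that case keep exactly $\ell$ for each edge. The graph $G[V]$ is still unexposed.

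\textit{Round 2: Good pairs.}
Expose, with their colours, all pairs in $V$ that meet $W$, and fix $w_0\in W$. For $x\in V\setminus W$, call a path of length three from $w_0$ to $x$ \emph{admissible} if its edges are $t$-stable edges of $G_0[W\cup\{x\}]$. Choose one such path $P_x$ uniformly at random, if there is one. Call a pair $xx'$ in $V\setminus W$ \emph{good} if $P_x$ and $P_{x'}$ exist and $P_x+xx'-P_{x'}$ is a boundary over $\F_\ell$ in the clique complex of $G[W\cup\{x,x'\}]+xx'$. Call it \emph{stable} if $xx'$ is $t$-stable in $G_0[W\cup\{x,x'\}]+xx'$. Neither property depends on the edges inside $V\setminus W$.

The expected number of pairs of paths of length three, from $w_0$ to $x$ and from $w_0$ to $x'$, with a common inner vertex is $O(\sqrt n)$. This also holds when $x=x'$. So Lemma~\ref{lem:local} and Chebyshev's inequality show that the number of admissible paths to a given $x$ is whp $(1+o(1))q_t^3n^2p_0^3$, which is of order $\sqrt n$. It also follows that $P_x$, $P_{x'}$ and $xx'$ whp form a $7$-cycle. We sum the probability in Lemma~\ref{lem:seven} over the choices of the four inner vertices, and divide by the two numbers of admissible paths. This gives
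\[
\PP(xx'\text{ is stable but not good})\le q^{-6}\pi_t+o(1).
\]

Call $x$ \emph{poor} for a centre $v$ if it has fewer than $0.8|U_v|$ good partners in $U_v$. By Lemma~\ref{lem:local} and Chebyshev's inequality, the proportion of $x'\in U_v$ with $xx'$ stable tends in probability to $q_t>0.88$. By Markov's inequality, a given $x$ is therefore poor for $v$ with probability $O(\pi_t)+o(1)$. Hence, except with probability $O_K(\pi_t)+o(1)$, no kept terminal and at most one percent of $U_v$ is poor for $v$, for every centre $v$.

Assume this, and remove the poor vertices from each $U_v$. Every vertex of $U_v$ and every kept terminal now has at least $3np/4$ good partners in $U_v$. Any two of them have at least $(\frac12-o(1))np$ common good partners there.

\textit{Round 3: The paths.}
Let $\Theta=v_0v_1v_2v_3$ be usable. Label its terminals $x_j$, for $j\in\Z/4\ell$, so that $x_j$ is adjacent to $v_j$ and $v_{j+1}$. For $j=0,1,\dots,4\ell-1$ in turn, we look for a path $Q_j$ of good edges from $x_{j-1}$ to $x_j$ with its inner vertices in $U_{v_j}$.

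Run a search from $x_{j-1}$. At each step, remove a vertex from the queue and expose its pairs with its unused good partners in $U_{v_j}$. Add its new neighbours to the queue and mark them as used. While fewer than $n^{2/5}$ vertices are used, the number added dominates $\mathrm{Bin}(\lfloor0.7np\rfloor,p)$, whose mean exceeds $1.9$. So, with probability bounded away from zero, the queue reaches length $T=\lceil n^{3/10}\rceil$ with $O(T)$ vertices used. Stop there, and do the same from $x_j$.

Fix $T$ vertices in each queue. An unused vertex $z\in U_{v_j}$ with $a_z$ and $a'_z$ good partners in these two sets is joined to both by good edges with probability at least $a_za_z'p^2/4$. These events are independent, and $\sum_za_za'_z\ge T^2np/3$. Since $T^2np^3\to\infty$, whp some $z$ completes the path $Q_j$.

Now mark all neighbours of $Q_j$ in $U_{v_j}$ as used. Whp there are at most $n^{1/3}$ of them. The pairs needed for the later searches are still unexposed. So are the $O(T)$ pairs joining $Q_j$ to the other terminals adjacent to $v_j$, except those already known to be non-edges, and whp none of them is an edge. Thus all $4\ell$ paths are found, and satisfy condition (b) of Lemma~\ref{lem:wind}, with probability at least a positive constant depending only on $c$ and $\ell$.

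The attempts for different $4$-cycles involve disjoint sets of pairs. So there is $\gamma=\gamma(c,\ell)>0$ such that some $4$-cycle $\Theta$ is usable and succeeds, except with probability at most
\[
(1-\gamma)^K+O_K(\pi_t)+o(1).
\]
In that case, let $R$ be the union of its paths, and let $H$ be the graph induced on $W$ and the vertices of $\Theta$ and $R$. Condition (a) of Lemma~\ref{lem:wind} holds by Round 1. Condition (c) holds because $R$ is the sum of the chains $P_x+xx'-P_{x'}$ over its edges $xx'$, all of which are good. Hence $H_1(\Cl(H))$ has an element of order $\ell$. Letting $t\to\infty$ and then $K\to\infty$ completes the proof.
\end{proof}

\begin{proposition}\label{prop:dense}
Let $\ell$ be a prime, and let $H\sim G(n,r)$ with $nr\to\lambda\in(1,\infty)$. Then whp the homology of $\Ind(H[U])$ has an element of order $\ell$ for some $U$.
\end{proposition}

\begin{proof}
Barycentric subdivisions are flag, so there is a graph $J$ with $H_1(\Ind(J))\cong\Z/\ell$. Let $k$ be its number of edges, and fix $\lambda_0\in(1,\lambda)$. Choose $L=O(\log n)$ with $L\equiv1\pmod3$ and $\lambda_0^L\ge n^{k+1}$. Let $J_L$ be obtained by replacing each edge of $J$ with a path of length $L$. By Remark~\ref{rem:known}(c), it suffices to find an induced copy of $J_L$ in $H$.

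Let $X$ count the labelled induced copies. Two copies overlap along an isomorphism $\psi$ between induced subgraphs of $J_L$. If its domain has $v(\psi)$ vertices and $e(\psi)$ edges, put $\omega(\psi)=n^{-v(\psi)}r^{-e(\psi)}$. Since $J_L$ has $O(\log n)$ vertices and $\omega$ is multiplicative over components,
\[
\frac{\E X^2}{(\E X)^2}\le(1+o(1))\sum_\psi\omega(\psi)\le(1+o(1))\exp\Bigl(\sum_{\psi\text{ connected}}\omega(\psi)\Bigr).
\]
A connected subgraph meets each subdivided edge in at most two intervals. An isomorphism between two such subgraphs is determined by the images of boundedly many vertices. So the last sum has $(\log n)^{O(1)}$ terms. For large $n$, each term is at most $n^{e(\psi)-v(\psi)}\lambda_0^{-e(\psi)}$. If the domain is a tree, this is at most $1/n$. Otherwise $e(\psi)\ge L$ and $e(\psi)-v(\psi)\le k$, so it is again at most $1/n$. Hence $\E X^2\sim(\E X)^2$, and whp $X>0$.
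\end{proof}

\section{The main theorem}\label{sec:main}

It remains to pass from the limiting regimes above to all values of $p$. This is possible because, for fixed $p$, the existence of an induced subcomplex with torsion is preserved when vertices are added.

\begin{theorem}\label{thm:main}
Fix $\varepsilon>0$, and let $\Delta\sim\Delta(n,p)$.
\begin{enumerate}
\item[{\rm (a)}] If $np^2\le c_*-\varepsilon$ or $n(1-p)\le1-\varepsilon$, then whp the Betti table of $\Delta$ is the same over all fields.
\item[{\rm (b)}] If $np^2\ge c_*+\varepsilon$ and $n(1-p)\ge1+\varepsilon$, then for every fixed prime $\ell$, whp the Betti table of $\Delta$ has $\ell$-torsion.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $\varepsilon<1$ and $0<p<1$, and we may pass to subsequences. By Remark~\ref{rem:hochster}, it suffices to decide whether an induced subcomplex has torsion.

(a) Suppose that $np^2\le c_*-\varepsilon$, and put $n'=\lfloor(c_*-\varepsilon)/p^2\rfloor\ge n$. Then $\Delta$ is distributed as an induced subcomplex of $\Delta(n',p)$, to which Proposition~\ref{prop:below} applies. Suppose instead that $n(1-p)\le1-\varepsilon$. Then $\Delta=\Ind(H)$ with $H\sim G(n,1-p)$, and whp every component of $H$ contains at most one cycle \cite{ER}. So Lemma~\ref{lem:sparse}(b) applies to every induced subgraph of $H$.

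(b) We may assume that $p$ converges. If $p\to0$, apply Proposition~\ref{prop:above} to a fixed set of $\lfloor(c_*+\varepsilon)/p^2\rfloor$ vertices. If $p\to1$, apply Proposition~\ref{prop:dense} to a fixed set of $\lfloor(1+\varepsilon)/(1-p)\rfloor$ vertices. Otherwise, every fixed flag complex whp occurs as an induced subcomplex of $\Delta$, and we take one with first homology $\Z/\ell$.
\end{proof}

\begin{corollary}\label{cor:edge}
Fix $\lambda>0$. If $\lambda<1$, then whp the Betti numbers of the edge ideal of $G(n,\lambda/n)$ are field independent. If $\lambda>1$, then for every prime $\ell$, whp they differ over $\F_\ell$ and $\Q$.
\end{corollary}

\begin{proof}
This edge ideal is the Stanley--Reisner ideal of $\Delta(n,1-\lambda/n)$. Apply Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
Costa, Farber and Horak \cite{CFH} showed that for $p\le n^{-1/3-\varepsilon}$, fundamental groups of random flag complexes whp have no elements of a given odd prime order. This does not conflict with Proposition~\ref{prop:above}. The cycle $R$ bounds only in homology, so the resulting torsion class need not be represented by a loop of finite order.
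\end{remark}

\end{document}
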